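\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\mM}{\mathsf M}
\newcommand{\mP}{\mathsf P}
\newcommand{\mS}{\mathsf S}
\newcommand{\mI}{\mathsf I}
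\newcommand{\mW}{\mathsf W}
\newcommand{\LG}{\mathrm{LG}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\RHom}{\mathbf R\!\Hom}

\title{Four-dimensional noncommutative Fano minifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The projective space is the only smooth projective fourfold with a full exceptional collection of length five.
We show that this fails for noncommutative Fano varieties, already on the level of Euler forms, by constructing four-dimensional minifolds of Euler degrees $256$ and $576.$
\end{abstract}

\maketitle

\section*{Introduction}
We construct two noncommutative Fano minifolds of dimension four, $\mM_{256}$ and $\mM_{576}.$
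To our knowledge, they are the first minifolds of even dimension, commutative or not, whose Euler forms differ from that of a projective space.

A commutative minifold is a smooth projective variety of dimension $n$ with a full exceptional collection of length $n+1.$
Galkin, Katzarkov, Mellit, and Shinder classified them for $n\le4$ \cite[Theorem 1.1]{GKMS}.
There are four families for $n=3,$ while for $n=2$ and $n=4$ there is only $\PP^n.$
Loginov and Orlov defined noncommutative minifolds and proved that exactly one more mutation class of Euler matrices appears in dimension three \cite{LO1}.
It is realized by their family $\mM_{72}$ \cite{LO2}.
In dimension two the Markov equation leaves no room for a new Euler form.
We show that this rigidity ends in dimension four.

We work over $\CC.$
Minifolds, their anticanonical algebras, and their Euler degrees are defined in Section \ref{subsec:minifolds}.
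The Euler degree of $\PP^4$ is $625.$

\begin{introtheorem}\label{thm:A}
There are a smooth codimension two linear section $Y$ of the Lagrangian Grassmannian $\LG(3,6),$ an action of $G=(\ZZ/2)^4$ on $Y,$ and a class $\beta\in H^2(G,\CC^*)$ such that the derived category of $\beta$-twisted $G$-equivariant coherent sheaves on $Y$ is a four-dimensional noncommutative Fano minifold $\mM_{256}$ of Euler degree $256.$
It has an anticanonical algebra $R$ with
\[
 \dim R_m=\tfrac23(2m+1)^4+\tfrac13(2m+1)^2,\qquad m\ge0.
\]
\end{introtheorem}

\begin{introtheorem}\label{thm:B}
There is a four-dimensional noncommutative Fano minifold $\mM_{576}$ of Euler degree $576.$
It has a full strong exceptional collection which generates a geometric helix and has Euler matrix
\begin{equation}\label{eq:matrix}
 A=\begin{pmatrix}
 1&4&18&22&42\\0&1&6&10&22\\0&0&1&6&18\\0&0&0&1&4\\0&0&0&0&1
 \end{pmatrix}.\tag{$*$}
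\end{equation}
The anticanonical algebra $R$ of the first object of this collection satisfies
\[
 \dim R_m=\tfrac32(2m+1)^4-\tfrac12(2m+1)^2,\qquad m\ge0.
\]
\end{introtheorem}

\begin{introcorollary}\label{cor:C}
No smooth projective variety with a full exceptional collection has the Euler form of $\mM_{256}$ or $\mM_{576}.$
The $\ZZ$\!--algebras of the two geometric helices are Koszul and Artin--Schelter regular of dimension five.
\end{introcorollary}

Theorem \ref{thm:A} is proved in Section \ref{sec:256}.
For Theorem \ref{thm:B}, we show in Section \ref{sec:selfdual} that the singularity category of a Koszul self-dual $\ZZ$\!--algebra of matrices has a geometric helix.
In Sections \ref{sec:k3} and \ref{sec:576} we obtain such an algebra from spherical bundles on a twisted K3 surface with an involution.
Its Koszulness comes from the convexity of a hyperbolic polygon of stability conditions.
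Theorem \ref{thm:B} and Corollary \ref{cor:C} are proved in Section \ref{subsec:final}.
We do not classify four-dimensional minifolds, and we do not address whether the helix algebra of $\mM_{576}$ is noetherian.

The first construction rests on Kuznetsov's description of $\D^b(Y)$ \cite{Ku} and on descent of exceptional collections as in \cite{El}.
The four special bundles on $Y$ that it uses are studied in \cite{IR,Han}, and the finite symmetry groups of such fourfolds in \cite{DM}.
Section \ref{sec:selfdual} uses Orlov's method of computing morphisms in graded singularity categories \cite{Or} and is close to the tilting theory of one-dimensional Gorenstein rings \cite{BIY,IKU}.
Koszul and regular algebras were obtained from spherical objects in \cite{BP,Pol,OU}, and the hyperbolic picture of stability conditions that we use is that of \cite{Br,BB}.

\section{Preliminaries}
\subsection{Helices and minifolds}\label{subsec:minifolds}
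We recall the definitions of \cite{BP,LO1} and record three criteria.
All triangulated categories are $\CC$-linear and have DG enhancements.

Let $\D$ be an Ext-finite triangulated category with a full exceptional collection $(E_0,\ldots,E_n).$
Then $\D$ is the category of perfect complexes on a smooth proper noncommutative scheme, and we do not distinguish between the two.
Let $S$ be the Serre functor and put $T=S^{-1}[n].$
The collection generates a \emph{helix} $(E_i)_{i\in\ZZ}$ of period $n+1$ by the rule $E_{i+n+1}=TE_i.$
Any $n+1$ consecutive terms form a full exceptional collection, and
$E_{j-n-1}\simeq L_{E_{j-n}}\cdots L_{E_{j-1}}E_j,$
where mutations are defined by the triangles $L_EF\to\RHom(E,F)\otimes E\to F.$
The helix is \emph{geometric} if $\RHom(E_i,E_j)$ is concentrated in degree zero for all $i\le j.$

\begin{definition}[{\cite[Definition 2.6]{LO1}}]
The category $\D$ is an $n$-dimensional \emph{minifold} if it has a geometric helix of period $n+1$ and $T_*$ acts on $K_0(\D)\otimes\QQ$ as a single unipotent Jordan block.
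\end{definition}

A minifold is a noncommutative Fano variety of geometric type \cite[Proposition 2.7]{LO1}.
The \emph{anticanonical algebra} of a term $E$ of the helix is $R=\bigoplus_{m\ge0}\Hom(E,T^mE).$
We define the \emph{Euler degree} as the greatest common divisor of the numbers $\chi(x,(T_*-1)^ny)$ for $x,y\in K_0(\D).$
It depends only on the Euler form $\chi,$ equals $(-K)^n$ for a commutative Fano minifold, and extends the invariant used in \cite{LO1} for $n=3.$

\begin{lemma}\label{lem:degree}
Let $E$ be a term of a geometric helix of period $n+1$ in $\D.$
Suppose that $\chi(E,T^mE),$ $m\ge0,$ is a polynomial in $m$ with leading term $Dm^n/n!,$ where $D>0.$
Then $\D$ is a minifold.
If there is a $T_*$-invariant homomorphism $r:K_0(\D)\to\ZZ$ with $r(E)=1,$ then the Euler degree is $D.$
\end{lemma}
\begin{proof}
The minimal polynomial of $T_*$ gives a linear recurrence for $\chi(E,T^mE),$ so it is divisible by $(t-1)^{n+1}.$
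Since $K_0(\D)$ has rank $n+1,$ the first assertion follows.
The form $\chi(x,(T_*-1)^ny)$ is $T_*$-invariant in each argument separately, and all invariant functionals are proportional to $r.$
Evaluating at $x=y=[E],$ we see that this form is $Dr(x)r(y).$
\end{proof}

\begin{lemma}\label{lem:recognition}
Let $(E_i)_{i\in\ZZ}$ be a sequence in $\D$ in which any $n+1$ consecutive terms form a full exceptional collection.
If $\Hom(E_i,E_{i-n-1}[n])\ne0$ for all $i,$ then the sequence is a helix.
\end{lemma}
\begin{proof}
The right orthogonal to $E_{i-n},\ldots,E_{i-1}$ is generated by $E_{i-n-1}$ and contains $SE_i.$
Hence, $SE_i\simeq E_{i-n-1}[k]$ for some $k.$
Since $\RHom(E_i,SE_i)$ is concentrated in degree zero, we have $k=n.$
\end{proof}

The next argument is due to Bondal, Polishchuk, and Positselski \cite{BP,Po}.

\begin{lemma}\label{lem:heart}
Suppose that $T$ is exact for a t-structure on $\D$ whose heart contains $E_0,\ldots,E_n.$
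Then the helix is geometric.
\end{lemma}
\begin{proof}
All $E_i$ lie in the heart, so there are no negative Ext groups between them.
Fix $j$ and put $C_0=E_j.$
For $1\le l\le n,$ mutation gives triangles
\[
 C_l\longrightarrow V_l\otimes E_{j-l}\longrightarrow C_{l-1},\qquad V_l\cong\RHom(C_l,E_{j-l})^*,
\]
with $C_n=E_{j-n-1}.$
If $C_l\in\D^{\le0},$ then $V_l$ lies in degrees $\le0$ and $C_{l-1}\in\D^{\le0}.$
By descending induction, all $V_l$ lie in degrees $\le0.$
Thus, $E_j$ is an iterated extension of objects $E_k[a]$ with $j-n-1\le k<j$ and $a\ge0.$
For fixed $i,$ the space $\RHom(E_i,E_k)$ lies in degrees $\le0$ when $i-n\le k\le i.$
By induction, the same holds for all $k\ge i.$
\end{proof}

\subsection{\texorpdfstring{$\ZZ$\!--algebras}{Z-algebras}}
A \emph{connected $\ZZ$\!--algebra} $\Lambda$ is a linear category with objects $i\in\ZZ$ and finite-dimensional spaces $\Lambda_{ij}=\Hom(i,j),$ such that $\Lambda_{ii}=\CC$ and $\Lambda_{ij}=0$ for $j<i.$
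Modules are covariant functors $M=(M_j)$ to vector spaces, so that their duals $M^*$ are contravariant.
We write $\mP_i,$ $\mI_i,$ and $\mS_i$ for the indecomposable projective, injective, and simple modules.
Thus, $(\mP_i)_j=\Lambda_{ij}$ and $(\mI_i)_j=\Lambda_{ji}^*.$

A module is \emph{linear of degree $b$} if the $k$-th term of its minimal projective resolution is a finite sum of copies of $\mP_{b+k}$ for every $k.$
The algebra is \emph{Koszul} if each $\mS_i$ is linear of degree $i.$
This means that $\Tor_k(\mS_j^*,\mS_i)=0$ for $j\ne i+k,$ so it can also be checked on contravariant modules.

Elements $y_i\in\Lambda_{i,i+2}$ form a \emph{regular normalizing sequence} if $y_j\Lambda_{ij}=\Lambda_{i+2,j+2}\,y_i$ for all $i,j$ and multiplication by $y_i$ is injective on both sides.

\begin{lemma}[cf.\ {\cite[Chapter 2]{PP}}]\label{lem:quotient}
The quotient $\bar\Lambda$ of a Koszul $\ZZ$\!--algebra $\Lambda$ by such a sequence is Koszul.
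\end{lemma}
\begin{proof}
The change of rings spectral sequence has two rows and gives exact sequences
\[
 \Tor^{\Lambda}_k(\mS_j^*,\mS_i)\longrightarrow\Tor^{\bar\Lambda}_k(\mS_j^*,\mS_i)\longrightarrow\Tor^{\bar\Lambda}_{k-2}(\mS_j^*,\mS_{i+2}).
\]
The assertion follows by induction on $k.$
\end{proof}

\section{The fourfold of genus nine and the minifold \texorpdfstring{$\mM_{256}$}{M256}}\label{sec:256}
This section starts from a Fano fourfold with eight exceptional sheaves.
We find a group permuting four of them, and a twist for which each of the five orbits contributes a single equivariant object.

\subsection{The fourfold}
Let $V$ be a two-dimensional symplectic space and let $C=\CC^3$ carry the standard quadratic form.
Let $\LG$ be the Lagrangian Grassmannian of $V\otimes C,$ with tautological bundle $\cU$ and $\cO(1)=\det\cU^*.$
It has dimension $6,$ index $4,$ and degree $16,$ and $\mathrm{SL}(V)\times\mathrm{SO}(C)$ acts on it.
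The inclusion $\operatorname{Sym}^3V^*\otimes\bigwedge^3C^*\subset\bigwedge^3(V\otimes C)^*$ turns binary cubics into $\mathrm{SO}(C)$-invariant sections of $\cO(1).$
A basis $a,a'$ of $V$ with dual basis $x,y$ defines the affine chart
\begin{equation}\label{eq:chart}
 \{a\otimes u+a'\otimes Pu\mid u\in C\},\qquad P=P^{\mathsf t}\in\End C.
\end{equation}
On this chart the cubics $x^3,\,3x^2y,\,3xy^2,\,y^3$ become $1,\,\tr P,\,\tr\bigwedge^2P,\,\det P.$

The projective dual of $\LG$ is a quartic hypersurface, and the section $1+\det P$ lies in its complement \cite[Section 2]{IR}.
By $\mathrm{SL}(V)$-invariance, the quartic restricts to a nonzero multiple of the discriminant of binary cubics.

Fix a basis $\xi,\eta$ of $V^*$ and consider the pencil
\[
 L=\langle\,\xi^3+6\xi\eta^2,\ \eta^3+6\xi^2\eta\,\rangle .
\]
It is preserved by the quaternion group $Q_8\subset\mathrm{SL}(V)$ generated by $(\xi,\eta)\mapsto(\sqrt{-1}\,\xi,-\sqrt{-1}\,\eta)$ and $(\xi,\eta)\mapsto(\eta,-\xi).$
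By Appendix \ref{app}, the discriminant has four simple zeros $\ell_1,\ldots,\ell_4$ on $\PP(L),$ and $Q_8/\{\pm1\}$ permutes them simply transitively.
The line $\PP(L)$ is therefore transversal to the dual quartic, so the base locus $Y\subset\LG$ of $L$ is a smooth fourfold with $\omega_Y\cong\cO_Y(-2).$
Let $K\subset\mathrm{SO}(C)$ be the group of diagonal matrices.
The group
\[
 G=Q_8/\{\pm1\}\times K\cong(\ZZ/2)^4
\]
acts on $Y.$

We use the following result of Kuznetsov \cite[Theorem 1.2 and Section 6]{Ku}.
Put $\mathcal B=\langle\cO,\cU^*\rangle.$
The bundles $\cO(k),\cU^*(k),$ $-1\le k\le2,$ form an exceptional collection on $\LG,$ and
\begin{equation}\label{eq:kuznetsov}
 \D^b(Y)=\langle\,\mathcal R,\ \cO_Y(1),\ \cU_Y^*(1),\ \cO_Y(2),\ \cU_Y^*(2)\,\rangle,
\end{equation}
where $\mathcal R$ is equivalent to the derived category of the intersection of $\PP(L)$ with the dual quartic.
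In our case, $\mathcal R$ is generated by four completely orthogonal exceptional objects.

\subsection{The four residual sheaves}
We need to know how $K$ acts on the generators of $\mathcal R.$
Let $\Sigma$ be the two-dimensional representation of $\mathrm{Spin}(C)=\mathrm{SL}_2.$

\begin{proposition}\label{prop:four}
The category $\mathcal R$ is generated by completely orthogonal exceptional sheaves $N_1,\ldots,N_4,$ which $Q_8/\{\pm1\}$ permutes simply transitively.
Each $N_k$ is $\mathrm{Spin}(C)$-equivariant, with $-1\in\mathrm{Spin}(C)$ acting by $-1.$
\end{proposition}
\begin{proof}
As $\ell_1$ is a simple zero of the discriminant, it is not a cube.
Hence, $\ell_1=3x^2y$ for some basis $x,y$ of $V^*.$
Write $\Sigma\otimes C^*=\Sigma_4\oplus\Sigma_2$ as a sum of irreducible representations of dimensions $4$ and $2,$ and put
\[
 \Phi=(x\otimes\Sigma_4)\oplus(y\otimes\Sigma_2)\subset\Sigma\otimes V^*\otimes C^*=H^0(\Sigma\otimes\cU^*).
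\]
On the chart \eqref{eq:chart}, the map $\Phi\otimes\cO\to\Sigma\otimes\cU^*$ sends $(\sigma,\sigma')\in\Sigma_4\oplus\Sigma_2$ to $\sigma+P\sigma'.$
The component $\Sigma_2\to\Sigma_2$ of $1\otimes P$ is multiplication by $\frac13\tr P.$
Indeed, it depends equivariantly on $P,$ and the irreducible five-dimensional representation of traceless symmetric matrices does not occur in $\End\Sigma_2.$
We obtain an exact sequence
\[
 0\longrightarrow\Phi\otimes\cO\longrightarrow\Sigma\otimes\cU^*\longrightarrow\cN_1\longrightarrow0
\]
in which the first map has determinant proportional to $\ell_1^2.$
The sheaf $\cN_1$ has projective dimension one, so it is pure.
Its support $\{\ell_1=0\}$ is irreducible because $\cO(1)$ generates the Picard group.
Since $\ell_1$ annihilates $\cN_1$ on the chart, it annihilates $\cN_1$ everywhere.

Endomorphisms of $\cN_1$ lift uniquely to the resolution.
So $\End\cN_1$ is the algebra of endomorphisms of $\Sigma$ preserving $\Phi.$
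This algebra is $\mathrm{SL}_2$-invariant, so it is either $\CC$ or $\End\Sigma.$
In the second case we would have $\Sigma_4=\Sigma\otimes C'$ for an invariant plane $C'\subset C^*,$ which is impossible.
Thus, $\End\cN_1=\CC.$

Let $\cN_k$ be the translate of $\cN_1$ under $Q_8/\{\pm1\}$ supported on $\{\ell_k=0\},$ and put $N_k=\cN_k|_Y.$
Multiplication by another member of $L$ gives an exact sequence $0\to\cN_k(-1)\to\cN_k\to N_k\to0.$
Hence, the pushforward of $N_k$ to $\LG$ lies in $\langle\mathcal B(-1),\mathcal B\rangle,$ and $N_k\in\mathcal R$ by adjunction.
Since $\RHom(\mathcal B,\mathcal B(-1))=0,$ we also have
\[
 \Hom_Y(N_k,N_l)=\Hom_{\LG}(\cN_k,N_l)=\Hom_{\LG}(\cN_k,\cN_l).
\]
This space is $\CC$ for $k=l,$ and it vanishes for $k\ne l$ by purity.
The $N_k$ are thus four nonisomorphic indecomposable sheaves in $\mathcal R,$ so they are its four generators up to shift.
The construction is $\mathrm{Spin}(C)$-equivariant, and $-1$ acts on $\Sigma\otimes\cU^*$ by $-1.$
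\end{proof}

\subsection{The twisted quotient}
Classes in $H^2(G,\CC^*)$ correspond to alternating forms $G\times G\to\{\pm1\},$ by taking commutators in a central extension.
Let $\beta$ be a form for which $Q_8/\{\pm1\}$ and $K$ are isotropic and are perfectly paired with each other.
Let $\widehat G$ be a central extension of $G$ by $\{\pm1\}$ with commutator $\beta.$
We define $\mM_{256}$ as the bounded derived category of $\widehat G$-equivariant coherent sheaves on $Y$ on which the central element $-1$ acts by $-1.$

\begin{proof}[Proof of Theorem \ref{thm:A}]
The forgetful functor $\mM_{256}\to\D^b(Y)$ has a left adjoint $\Ind E=\bigoplus_{\gamma\in G}\gamma^*E,$ and
\begin{equation}\label{eq:ind}
 \RHom(\Ind E,\Ind E')=\bigoplus_{\gamma\in G}\RHom_Y(E,\gamma^*E').
\end{equation}
Let $E$ be one of the sheaves $N_1,\cO_Y(1),\cU_Y^*(1),\cO_Y(2),\cU_Y^*(2),$ and let $G_E\subseteq G$ be the stabilizer of its isomorphism class.
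The lifts of elements of $G_E$ to $E$ form a central extension of $G_E$ by $\CC^*.$
Let $\beta_E$ be its commutator form.
By \eqref{eq:ind}, the algebra $\RHom(\Ind E,\Ind E)$ is concentrated in degree zero and is a twisted group algebra of $G_E$ with commutator form $\beta\beta_E.$

We claim that $\beta\beta_E$ is nondegenerate on $G_E.$
The last four sheaves have $G_E=G$ and are equivariant for $Q_8\times K,$ so $K$ lies in the kernel of $\beta_E.$
Hence, for $\beta\beta_E$ the subgroup $K$ is still isotropic and is perfectly paired with $Q_8/\{\pm1\}.$
This gives nondegeneracy.
For $E=N_1,$ Proposition \ref{prop:four} gives $G_E=K,$ and $\beta$ is trivial on $K.$
The preimage of $K$ in $\mathrm{Spin}(C)$ is a quaternion group whose center acts nontrivially on $N_1.$
So $\beta_E$ is nondegenerate, and the claim is proved.

It follows that $\End(\Ind E)$ is a matrix algebra, of size $2$ for $E=N_1$ and of size $4$ otherwise.
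Thus, $\Ind E$ is a sum of $2$ or $4$ copies of one exceptional sheaf.
Denote the resulting sheaves by $E_0,\ldots,E_4.$
By \eqref{eq:kuznetsov} and \eqref{eq:ind}, they form an exceptional collection.
If an object is right orthogonal to them, then its underlying $G$-invariant complex is right orthogonal to all eight generators of $\D^b(Y)$ and hence vanishes.
So the collection is full.
The functor $T=S^{-1}[4]$ is the tensor product with $\omega_Y^{-1},$ so the helix is geometric by Lemma \ref{lem:heart}.

Formula \eqref{eq:ind} gives $\chi(E_1,T^mE_1)=\chi(\cO_Y(2m)).$
The polynomial $\chi(\cO_Y(k))$ is even in $k+1,$ has leading coefficient $16/4!,$ and takes the values $0$ and $1$ at $k=-1$ and $k=0.$
Hence, it equals $\frac23(k+1)^4+\frac13(k+1)^2.$
The ranks of $E_0,\ldots,E_4$ are $8\rk N_1,4,12,4,12.$
Lemma \ref{lem:degree} applies with $r=\frac14\rk$ and $D=256.$
\end{proof}

\section{Self-dual \texorpdfstring{$\ZZ$\!--algebras}{Z-algebras} and singularity categories}\label{sec:selfdual}
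In this section, a geometric helix is built from a system of spaces of matrices.
Fix an integer $n\ge2.$

\subsection{Self-dual algebras}
\begin{definition}\label{def:selfdual}
Let $W_i,$ $i\in\ZZ,$ be nonzero finite-dimensional vector spaces, and let $\Lambda$ be a connected $\ZZ$\!--algebra formed by subspaces $\Lambda_{ij}\subseteq\Hom(W_i,W_j),$ with $\Lambda_{ii}=\CC\cdot\mathrm{id}.$
We call $\Lambda$ \emph{self-dual of index $n$} if there are isomorphisms $\varepsilon_i:W_{i+n}\to W_i$ such that, for all $i,j\in\ZZ,$ the space $\Lambda_{ij}$ is the annihilator of $\Lambda_{j,i+n}$ under the pairing $(\varphi,\psi)\mapsto\tr(\varepsilon_i\psi\varphi).$
\end{definition}

For the rest of this section, $\Lambda$ is Koszul and self-dual of index $n.$
The spaces $W_j$ form a module $\mW.$
Let $\mW_{\ge b}$ be its submodule in indices $j\ge b.$
Self-duality gives exact sequences of modules
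\begin{equation}\label{eq:injective}
 0\longrightarrow\mP_i\longrightarrow W_i^*\otimes\mW\longrightarrow\mI_{i+n}\longrightarrow0 .
\end{equation}
In particular, $\Lambda_{ij}=\Hom(W_i,W_j)$ for $j>i+n.$

\begin{lemma}\label{lem:W}
The module $\mW$ is flat and injective, $\Hom(\mS_j,\mW)=0,$ and $\Hom(\mW_{\ge b},\mW)=\CC.$
The module $\mW_{\ge b}$ is linear of degree $b.$
\end{lemma}
\begin{proof}
Choose isomorphisms $t_i:W_i\to W_{i+2n}.$
They belong to $\Lambda.$
Composition with them identifies $W_i^*\otimes\mW$ with $W_{i-2nk}^*\otimes\mW$ and exhibits it as the increasing union of the submodules $\mP_{i-2nk},$ $k\ge0.$
So $\mW$ is flat.
In the same way, the contravariant module $\mW^*$ is flat, so $\mW$ is injective.
Since the $t_i$ are bijective, we have $\Hom(\mS_j,\mW)=0$ and $\mS_j^*\otimes_\Lambda\mW=0.$
A homomorphism $\mW_{\ge b}\to\mW$ commutes with all linear maps $W_i\to W_j$ for $i\ge b$ and $j>i+n,$ so it is a scalar.

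It follows that $\Tor_k(\mS_j^*,\mW_{\ge b})\cong\Tor_{k+1}(\mS_j^*,\mW/\mW_{\ge b}).$
The left side vanishes for $j<b+k$ because $\Lambda$ is connected.
The module $\mW/\mW_{\ge b}$ is a union of modules of finite length with factors $\mS_i,$ $i<b.$
By Koszulness, the right side vanishes for $j>b+k.$
\end{proof}

\begin{lemma}\label{lem:ext}
Let $M$ be $\mS_b$ or $\mW_{\ge b}.$
\begin{enumerate}
\item The space $\RHom(M,\mS_c)$ is concentrated in degree $c-b.$ In particular, it is zero for $c<b.$
\item For $c>b,$ the space $\RHom(M,\mW_{\ge c})$ is concentrated in degree $c-b.$
For $c\le b,$ it is zero if $M=\mS_b,$ and it is $\CC$ in degree zero if $M=\mW_{\ge b}.$
\item We have $\RHom(\mS_b,\mP_{b-n})=\CC[-1],$ and $\RHom(\mS_b,\mP_i)=0$ for $i\ne b-n.$
We have $\RHom(\mW_{\ge b},\mP_i)=0$ for $i\ge b-n.$
\end{enumerate}
All these spaces are finite-dimensional.
\end{lemma}
\begin{proof}
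Let $Q_\bullet$ be the linear resolution of $M.$
It gives (1) at once.
The complex $\Hom(Q_\bullet,\mW_{\ge c})$ is the part of $\Hom(Q_\bullet,\mW)$ in degrees $\ge c-b,$ so (2) follows from Lemma \ref{lem:W}.
For (3), use the injective resolution \eqref{eq:injective}.
It represents $\RHom(M,\mP_i)$ by the complex $W_i^*\otimes\Hom(M,\mW)\to M_{i+n}^*.$
For $M=\mS_b$ the first term is zero.
For $M=\mW_{\ge b}$ and $i+n\ge b,$ the differential is the isomorphism $\varepsilon_i^*.$
\end{proof}

\subsection{The helix in the singularity category}
Let $\mathcal T$ be the triangulated subcategory of the derived category of $\Lambda$-modules generated by all $\mS_j$ and $\mW_{\ge b}.$
By \eqref{eq:injective}, it contains the category $\mathcal P$ of bounded complexes of finitely generated projective modules.
Put $\D_\Lambda=\mathcal T/\mathcal P.$

\begin{lemma}[cf.\ \cite{Or}]\label{lem:orlov}
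Let $M,M'\in\mathcal T$ be modules.
Suppose that for some $a$ we have $\RHom(M,\mP_i)=0$ for all $i\ge a$ and $M'_i=0$ for all $i<a.$
Then $\RHom(M,M')$ is the same in $\mathcal T$ and in $\D_\Lambda.$
\end{lemma}
\begin{proof}
In a complex $Q\in\mathcal P,$ the summands $\mP_i$ with $i<a$ form a subcomplex, and this subcomplex is left orthogonal to $M'.$
So every morphism $Q\to M'$ factors through the quotient complex $Q',$ which satisfies $\RHom(M,Q')=0.$
The group $\Hom_{\D_\Lambda}(M,M'[k])$ is the colimit of the groups $\Hom(M,\operatorname{Cone}(Q\to M')[k]).$
We have shown that a cofinal family of them is equal to $\Hom(M,M'[k]).$
\end{proof}

\begin{theorem}\label{thm:helix}
In the sequence $(\mS_j[j])_{j\in\ZZ},$ insert $\mW_{\ge b}[b]$ immediately before $\mS_b[b]$ for every $b\in n\ZZ.$
The result is a geometric helix of period $n+1$ in $\D_\Lambda.$
\end{theorem}
\begin{proof}
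Let $M'$ be $\mS_c$ or $\mW_{\ge c}.$
By Lemmas \ref{lem:ext}(3) and \ref{lem:orlov}, passing to $\D_\Lambda$ does not change $\RHom(\mS_b,M')$ if $c>b-n,$ and does not change $\RHom(\mW_{\ge b},M')$ if $c\ge b-n.$
Up to shifts, any $n+1$ consecutive terms of the sequence are
\[
 \mS_a,\ldots,\mS_{b-1},\ \mW_{\ge b},\ \mS_b,\ldots,\mS_{a+n-1},\qquad a\le b\le a+n.
\]
By Lemma \ref{lem:ext}(1),(2), they form an exceptional collection in $\D_\Lambda.$
By the same lemma, morphisms from any term of the sequence to any later term are finite-dimensional and lie in degree zero.

For fullness, we use the exact sequences $0\to\mW_{\ge j+1}\to\mW_{\ge j}\to W_j\otimes\mS_j\to0.$
They show that the subcategory $\D_a$ generated by the displayed objects is the same for all integers $b$ between $a$ and $a+n.$
By \eqref{eq:injective}, the module $\mP_a$ has a filtration whose factors are one copy of $\mS_a,$ copies of $\mS_{a+1},\ldots,\mS_{a+n-1},$ and the kernel of a surjection $W_a^*\otimes\mW_{\ge a+n}\to\mS_{a+n}.$
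Since $\mP_a$ vanishes in $\D_\Lambda,$ we get $\mS_{a+n}\in\D_a$ and $\mS_a\in\D_{a+1}.$
Hence, $\D_a=\D_{a+1}$ for all $a,$ and therefore $\D_a=\D_\Lambda.$

It remains to check the hypothesis of Lemma \ref{lem:recognition}.
The first paragraph gives $\Hom_{\D_\Lambda}(\mW_{\ge b},\mW_{\ge b-n})=\CC.$
Let $J$ be the kernel of $\mP_j\to\mS_j,$ so that $\mS_j\simeq J[1]$ in $\D_\Lambda.$
Lemma \ref{lem:orlov} with $a=j+1$ and Lemma \ref{lem:ext}(1),(3) give
\[
 \Hom_{\D_\Lambda}(\mS_{j+n},\mS_j)=\Ext^1_\Lambda(\mS_{j+n},J)=\Ext^1_\Lambda(\mS_{j+n},\mP_j)=\CC.\qedhere
\]
\end{proof}

\section{Spherical bundles on a twisted K3 surface}\label{sec:k3}
In this section, we construct a sequence of rank three twisted bundles on a K3 surface and prove a vanishing theorem for their iterated mutations.
Put $\rho(2k)=3k$ and $\rho(2k+1)=3k+1.$
The same reindexing occurs in the construction of $\mM_{72}$ in \cite{LO2}.

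\subsection{The surface and its Mukai vectors}\label{subsec:surface}
By \cite[Propositions 2.2, 2.3, 2.7, and Section 3.2]{vGS}, there is a K3 surface $X$ with a symplectic involution $\iota$ having the following properties.
We have $H^2(X,\ZZ)=U^3\oplus E_8(-1)^2,$ where $\iota$ fixes $U^3$ and interchanges the last two summands.
Write $e_k,f_k$ for the standard basis of the $k$-th hyperbolic plane $U.$
Then $\operatorname{NS}(X)=\ZZ H\oplus E_8(-2),$ where $H=e_1+f_1$ is ample and $E_8(-2)$ is the anti-invariant lattice.
The system $|H|$ defines a double cover of $\PP^2$ branched over a smooth sextic.
For a suitable linearization, $H^0(\cO(H))$ has a basis $x_0,x_1,x_2$ with $x_0$ anti-invariant and $x_1,x_2$ invariant.

Put $b=-e_1+e_2+f_2,$ so that $b^2=2$ and $b\cdot H=-1.$
Since $H^2([X/\iota],\mu_3)=H^2(X,\mu_3)^\iota,$ the class of $b$ modulo $3$ defines a $\mu_3$-gerbe on $X$ to which the action of $\iota$ lifts.
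Let $\mathcal C$ be the bounded derived category of coherent sheaves twisted by this gerbe.
Its Serre functor is $[2].$

Choose a line bundle $\mathcal L$ whose class $\delta\in E_8(-2)$ has $\delta^2=-4.$
The bundle $\mathcal L\otimes\iota^*\mathcal L$ is trivial.
Its natural linearization acts trivially on the fiber at a fixed point of $\iota,$ so it is equivariantly trivial.
Hence, the functor
\[
 g=\mathcal L\otimes\iota^*(-)
\]
defines an action of $\ZZ/2$ on twisted sheaves and on $\mathcal C.$

A twisted sheaf $F$ has a rational Chern character, computed on the gerbe.
We normalize its Mukai vector as $v(F)=\operatorname{ch}(F)\sqrt{\operatorname{td}_X}\,e^{-\delta/2}.$
Then $v(gF)=\iota^*v(F)$ and $\chi(F,F')=-\langle v(F),v(F')\rangle.$
We use two standard facts \cite[Section 1]{HS}, \cite[Section 3 and Theorem 3.16]{Yo}.
First, for the appropriate sign convention, the Mukai vectors of objects of $\mathcal C$ are exactly the classes $v\in\QQ\oplus\operatorname{NS}(X)_\QQ\oplus\QQ$ for which $e^{b/3+\delta/2}v$ is integral.
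Second, every such class of positive rank with $v^2=-2$ is the Mukai vector of a torsion-free twisted sheaf.

By Appendix \ref{app}, the Mukai vectors are the classes
\begin{equation}\label{eq:lattice}
\begin{gathered}
 v=(3m,\ dH+\lambda,\ s/6),\qquad m,d,s\in\ZZ,\\
 \lambda\in m\delta/2+E_8(-2),\qquad s\equiv m+2d\pmod6 .
\end{gathered}
\end{equation}
We write $v^+=(m,d,s)$ for the invariant part of $v.$
It lies in the lattice
\[
 \Gamma=\{(m,d,s)\in\ZZ^3\mid s\equiv m+2d\ (\operatorname{mod}3)\},\qquad q(m,d,s)=2d^2-ms,
\]
and $v^2=q(v^+)+\lambda^2\le q(v^+).$
On $\Gamma$ we have $q\equiv-(m+d)^2\pmod3,$ so $q$ does not take the value $-2.$
Therefore
\begin{equation}\label{eq:gap}
 v^2\ge-2\ \text{ and }\ q(v^+)<0\quad\Longrightarrow\quad q(v^+)=-1.
\end{equation}
The gerbe was chosen to ensure this implication.

\subsection{A right-angled polygon}
The map $p(m,d,s)=(d+\sqrt{-1/2}\,)/m$ is the standard isometry from the real hyperboloid $\{q=-1,\ m>0\}$ to the upper half-plane $\HH.$
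We call the images of the points of $\Gamma$ on this hyperboloid \emph{holes}.
The holes with $m=1$ are the points
\[
 p_i=p(w_i)=\rho(i)+\sqrt{-1/2},\qquad w_i=(1,\ \rho(i),\ 2\rho(i)^2+1),\qquad i\in\ZZ.
\]
All other holes have smaller imaginary part.
Let $\Pi$ be the hyperbolic convex hull of the $p_i.$
As the $p_i$ lie on a horocycle, $\Pi$ is the infinite polygon lying above the geodesic segments $[p_{i-1},p_i],$ and its only holes are its vertices.
Let $r_i$ be the reflection in the side $[p_{i-1},p_i],$ and put $\Omega_i=\Pi\cup r_i\Pi.$
We denote interiors by $\Pi^\circ$ and $\Omega_i^\circ.$

\begin{lemma}\label{lem:polygon}
The product $r_{i-1}r_i$ is the half-turn about $p_{i-1}.$
The set $\Omega_i$ is convex, and $\Omega_i^\circ$ contains no holes.
For $a<i\le j,$ we have $\re p_a<\re r_ip_j,$ and the open geodesic segment $(p_a,r_ip_j)$ lies in $\Omega_i^\circ.$
\end{lemma}
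\begin{proof}
The vector $u=(2,1,-2)\in\Gamma$ is orthogonal to $w_0,w_1,$ and $u'=(1,2,5)\in\Gamma$ is orthogonal to $w_1,w_2.$
We have $q(u)=6$ and $q(u')=3.$
So $r_1$ and $r_2$ act on $w=(m,d,s)$ by
\[
 r_1w=w-\tfrac13(2d+m-s)\,u,\qquad r_2w=w-\tfrac13(8d-5m-s)\,u'.
\]
Both maps preserve $\Gamma.$
So does the translation $z\mapsto z+3,$ which sends $w$ to $(m,d+3m,s+12d+18m).$
Hence, all $r_i$ preserve the set of holes.
Since $\langle u,u'\rangle=0,$ the angle of $\Pi$ at $p_1$ is right.
The symmetries $z\mapsto z+3$ and $z\mapsto1-\bar z$ of $\Pi$ show that all its angles are right.
This proves the first assertion.
It also shows that all angles of $\Omega_i$ are at most $\pi,$ so $\Omega_i$ is convex.
Its holes are the points $p_k$ and $r_ip_k,$ which lie on the boundary.

The reflection $r_i$ is the inversion in a circle with real center $c=(\rho(i-1)+\rho(i))/2,$ and it preserves both half-planes $\re z<c$ and $\re z>c.$
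So the boundary of $\Omega_i$ does not meet the line $\re z=c,$ and $\re p_a<c<\re r_ip_j.$
The segment $(p_a,r_ip_j)$ crosses this line and thus contains an interior point of $\Omega_i.$
By convexity, it lies in $\Omega_i^\circ.$
\end{proof}

\subsection{Stability conditions}
For $z\in\HH$ and $v^+=(m,d,s),$ put
\[
 Z_z(v)=\langle e^{zH/3},v\rangle=-\tfrac13\,(mz^2-2dz+s/2).
\]
Then $\im Z_z(v)=\frac23\im z\,(d-m\re z).$
If $m>0$ and $\re z=d/m,$ then $Z_z(v)=\frac m3\bigl((\im z)^2+q(v^+)/2m^2\bigr).$
Let $\HH^\circ\subset\HH$ be the open set of points $z$ such that the closed vertical ray from $z$ to $\infty$ contains no hole.
It contains every $\Omega_i^\circ.$
By \eqref{eq:gap}, for $z\in\HH^\circ$ no spherical sheaf has central charge in $\mathbb R_{\le0}.$

Bridgeland's construction \cite[Sections 6 and 11]{Br}, in the twisted form of \cite[Section 3]{HMS}, therefore gives a continuous family of stability conditions $\sigma_z,$ $z\in\HH^\circ,$ with central charges $Z_z.$
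The heart of $\sigma_z$ is the tilt of the category of twisted sheaves at the value $\re z$ of the slope $d/m.$
The functor $g$ preserves slopes and $Z_z,$ so it preserves $\sigma_z.$
Let $\mathcal P_z(\phi)$ be the category of semistable objects of phase $\phi.$
It is abelian of finite length.
We use the following facts.

\begin{enumerate}
\item[(S1)] For a fixed object, stability is an open condition on $z,$ semistability is a closed condition, and the phase varies continuously.
\item[(S2)] Let $F\in\mathcal P_z(\phi)$ and let $z'$ be sufficiently close to $z.$
If every nonzero proper quotient $F''$ of $F$ in $\mathcal P_z(\phi)$ satisfies $\im\bigl(Z_{z'}(F'')/Z_{z'}(F)\bigr)>0,$ then $F$ is $\sigma_{z'}$-stable.
\item[(S3)] Let $0\to F'\to F\to F''\to0$ be exact in $\mathcal P_z(\phi),$ with $\Hom(F',F'')=0.$
If $F$ is rigid, that is, $\Ext^1(F,F)=0,$ then so are $F'$ and $F''.$
\end{enumerate}
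The first two are consequences of the local finiteness of walls \cite[Section 9]{Br}.
The third is Mukai's lemma \cite[Lemma 2.7]{HMS}.

If $q(v^+)=-1,$ $m>0,$ and $p=p(v^+),$ then
\begin{equation}\label{eq:charge}
 Z_z(v)=-\frac m3(z-p)(z-\bar p)=-\frac{2\sqrt2}3\,\im z\cdot\frac{\zeta}{1-|\zeta|^2},\qquad \zeta=\frac{p-z}{p-\bar z}.
\end{equation}
Here $\zeta$ is the position of $p$ in the disc model centered at $z.$
Thus, the argument of $Z_z(v)$ records the direction from $z$ to $p,$ and its absolute value is a strictly increasing function of the distance from $z$ to $p.$

We call $F\in\mathcal C$ \emph{admissible} if it is spherical, has positive rank, and satisfies $\RHom(F,gF)=0.$
In this case $q(v(F)^+)=-1,$ so $F$ determines a hole $p(F)=p(v(F)^+).$

\begin{lemma}\label{lem:propagation}
Let $F$ be admissible, and let $\Delta\subset\HH^\circ$ be a convex open set whose closure contains $p(F).$
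If $F$ is stable at one point of $\Delta,$ then it is stable at all points of $\Delta.$
\end{lemma}
\begin{proof}
We first show that every stable factor $Y$ of a rigid object $M\in\mathcal P_z(\phi)$ with $gM\cong M$ has $q(v(Y)^+)=-1.$
We use induction on the length of $M.$
Choose a stable subobject $Y\subset M.$
Let $M'\subseteq M$ be the maximal subobject whose stable factors are all isomorphic to $Y$ or $gY.$
Then $M'$ and $M/M'$ are isomorphic to their images under $g,$ and $\Hom(M',M/M')=0.$
If $M'\ne M,$ we conclude by (S3) and induction.
If $M'=M,$ then the invariant class $v(M)$ is a multiple of $v(Y)^+.$
Since $v(M)^2=-2\dim\End M<0,$ we have $q(v(Y)^+)<0.$
Stability gives $v(Y)^2\ge-2,$ so \eqref{eq:gap} applies.

By (S1), it now suffices to show that $F$ is stable at every $z\in\Delta$ at which it is semistable.
Apply the first paragraph to $M=F\oplus gF.$
Some stable factor $Y$ of $F$ has positive rank, so it determines a hole $p'.$
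By \eqref{eq:charge}, this hole lies on the geodesic ray from $z$ through $p(F).$
The half-open segment $[z,p(F))$ lies in $\Delta$ and contains no holes.
Hence, $p'$ is at least as far from $z$ as $p(F),$ and $|Z_z(Y)|\ge|Z_z(F)|.$
So $Y$ is the only stable factor of $F.$
\end{proof}

We call an admissible object $F$ \emph{good} if it is stable with phase in $(-1,1)$ at all points of $\Pi^\circ.$
Since $Z_z(F)\notin\mathbb R_{\le0}$ on $\HH^\circ,$ the phase cannot leave $(-1,1)$ on a connected set where $F$ is stable.
Lemma \ref{lem:propagation} therefore gives the following.
\begin{enumerate}
\item[(G)] Let $F$ be admissible with $p(F)\in\Omega_i.$
If $F$ is stable with phase in $(-1,1)$ at one point of $\Omega_i^\circ,$ then this holds on all of $\Omega_i^\circ.$
In particular, $F$ is good.
\end{enumerate}

\subsection{The bundles and their mutations}

\begin{lemma}\label{lem:bundles}
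There are good twisted vector bundles $F_i,$ $i\in\ZZ,$ of rank three with $v(F_i)^+=w_i$ and $F_{i+2}=F_i(H).$
\end{lemma}
\begin{proof}
The class \eqref{eq:lattice} with $v^+=w_i$ and $\lambda=\delta/2$ has $v^2=-2.$
Choose torsion-free sheaves $F_0,F_1$ with these classes, and define the other $F_i$ by twisting.
All twisted sheaves have rank divisible by $3,$ so torsion-free sheaves of rank three are slope stable and simple.
If $F_i$ were not locally free, its double dual would be a simple sheaf with $v^2<-2,$ which is impossible.
The stable bundles $F_i$ and $gF_i$ have equal slopes and different Mukai vectors, so there are no nonzero homomorphisms between them.
Since $\chi(F_i,gF_i)=-q(w_i)+\delta^2/4=0,$ Serre duality shows that $F_i$ is admissible.

Take $z\in\Pi^\circ$ with $\re z=\rho(i).$
Then $F_i[1]\in\mathcal P_z(1).$
For any object of $\mathcal P_z(1),$ the sheaf $\cH^{-1}$ is torsion-free and $\cH^0$ has finite length.
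An exact sequence $0\to Y\to F_i[1]\to Y'\to0$ in $\mathcal P_z(1)$ gives $\cH^0(Y')=0$ and an exact sequence of sheaves
\[
 0\to\cH^{-1}(Y)\to F_i\to\cH^{-1}(Y')\to\cH^0(Y)\to0.
\]
If $\cH^{-1}(Y)\ne0,$ then it has rank three, so $Y'=0.$
Otherwise the bundle $F_i$ has finite colength in a torsion-free sheaf, so it is equal to that sheaf and $Y=0.$
Thus, $F_i$ is $\sigma_z$-stable of phase $0,$ and it is good by (G).
\end{proof}

For $i\le j,$ define objects $K_{ij}$ by $K_{jj}=F_j$ and the triangles
\begin{equation}\label{eq:mutation}
 K_{i-1,j}\longrightarrow\bigoplus_{F\in\{F_{i-1},\,gF_{i-1}\}}\RHom(F,K_{ij})\otimes F\longrightarrow K_{ij}.
\end{equation}

\begin{theorem}\label{thm:vanishing}
For all $a<i\le j,$ the space $\RHom(F_a\oplus gF_a,K_{ij})$ is concentrated in degree zero.
\end{theorem}
\begin{proof}
Fix $j.$
We prove by descending induction on $i$ that $K_{ij}$ is good with $p(K_{ij})=r_ip_j,$ and we obtain the theorem along the way.
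For $i=j$ this is Lemma \ref{lem:bundles}, since $r_jp_j=p_j.$
Suppose that it holds for $K=K_{ij}.$

\emph{Step 1. Vanishing.}
Let $a<i$ and let $z$ be a point of the segment $(p_a,r_ip_j).$
By Lemma \ref{lem:polygon} and (G), the objects $F_a$ and $K$ are stable on $\Omega_i^\circ,$ which contains $z.$
We have $\re p_a<\re z<\re r_ip_j.$
The formula for $\im Z_z$ shows that $F_a$ has phase $\phi\in(-1,0)$ and $K$ has phase in $(0,1).$
By \eqref{eq:charge}, their central charges have opposite directions.
So $F_a,$ $gF_a,$ and $K[-1]$ are pairwise nonisomorphic stable objects of phase $\phi.$
Between two of them, $\Ext^k$ vanishes for $k\le0,$ and by Serre duality for $k\ge2.$
This is the assertion of the theorem for $K.$

\emph{Step 2. The hole of $K'=K_{i-1,j}.$}
Put $F=F_{i-1}.$
The object $K'[1]$ is obtained from $K$ by the spherical twists along $F$ and $gF.$
As $F$ and $gF$ are orthogonal, these twists commute \cite{ST}, so their product commutes with $g$ on objects.
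Hence, $K'$ is spherical and orthogonal to $gK'.$
By \eqref{eq:mutation},
\[
 v(K')^+=-v(K)^+-2\langle v(K)^+,w_{i-1}\rangle\,w_{i-1}.
\]
This is the image of $v(K)^+$ under the half-turn about $w_{i-1}.$
Thus, $K'$ is admissible, and $p(K')=r_{i-1}r_i\,p(K)=r_{i-1}p_j.$

\emph{Step 3. Stability of $K'.$}
Take $z$ and $\phi$ as in Step 1 for $a=i-1.$
Then \eqref{eq:mutation} gives an exact sequence
\[
 0\longrightarrow K[-1]\longrightarrow K'\longrightarrow F^{\oplus k}\oplus(gF)^{\oplus l}\longrightarrow0
\]
in $\mathcal P_z(\phi),$ and $\Hom(F\oplus gF,K')=0$ by the definition of the evaluation map.
So $K[-1]$ is the only stable subobject of $K',$ and every proper quotient of $K'$ is a sum of copies of $F$ and $gF.$

Let $\Delta_+\subset\Omega_i^\circ$ be the open triangle with vertices $p_{i-1},p(K),\infty.$
On $\Delta_+,$ the phase of $K$ minus the phase of $F$ lies in $(0,2).$
This difference is never equal to $1,$ by \eqref{eq:charge}, and it tends to $0$ at $\infty.$
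Hence, $K[-1]$ has smaller phase than $F$ on $\Delta_+.$
By (S2), the object $K'$ is stable with phase near $\phi$ at the points of $\Delta_+$ close to $z.$

Finally, let $\Delta$ be the open triangle with vertices $p(K'),p(K),\infty.$
The point $p_{i-1}$ is the midpoint of its finite side.
The open vertical ray above $p_{i-1}$ lies in $\Pi^\circ$ and cuts $\Delta$ into $\Delta_+$ and an open triangle contained in $\Omega_{i-1}^\circ.$
So $\Delta\subset\HH^\circ.$
By Lemma \ref{lem:propagation}, the object $K'$ is stable on $\Delta,$ with phase in $(-1,1).$
Since $\Delta$ meets $\Omega_{i-1}^\circ,$ the object $K'$ is good by (G).
\end{proof}

\section{The minifold \texorpdfstring{$\mM_{576}$}{M576} and its Euler matrix}\label{sec:576}
Here we restrict the section algebra of the bundles $F_i$ to a point of $X$ and apply Theorem \ref{thm:helix} to the result.

\subsection{The section algebra}
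For $F\in\mathcal C,$ let $\Ind F=F\oplus gF$ be the induced object of the derived category of $g$-equivariant twisted sheaves.
Then
\[
 \Ind gF\cong\Ind F,\qquad\RHom(\Ind F,\Ind F')=\RHom_{\mathcal C}(F\oplus gF,F').
\]
Put $\cF_i=\Ind F_i.$
These bundles have rank six, and the linearization of $\cO(H)$ identifies $\cF_{i+2}$ with $\cF_i(H).$
The untwisted bundles $\cH_{ij}=\mathcal Hom(\cF_i,\cF_j)$ are $\iota$-equivariant, compatibly with composition and traces.
Define a $\ZZ$\!--algebra $B$ by
\[
 B_{ij}=\Hom(\cF_i,\cF_j)=H^0(X,\cH_{ij})^\iota .
\]
We apply Theorem \ref{thm:vanishing} to the objects $K_{jj}=F_j.$
Together with admissibility and Serre duality, it shows that $B$ is connected and that
\begin{equation}\label{eq:acm}
 H^1(X,\cH_{ij})=0\quad\text{for all }i,j\in\ZZ.
\end{equation}
For $i<j,$ it gives $\dim B_{ij}=-2\langle w_i,w_j\rangle.$
Thus, $\dim B_{ij}=h(\rho(j)-\rho(i)),$ where $h(k)=2k^2+2$ for $k>0,$ $h(0)=1,$ and $h(k)=0$ for $k<0.$

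\begin{proposition}\label{prop:koszul}
The algebra $B$ is Koszul.
\end{proposition}
\begin{proof}
For $i\le j,$ let $M_{ij}$ be the contravariant module with components $\Hom(\cF_a,\Ind K_{ij})$ for $a<i$ and zero for $a\ge i.$
Then $M_{jj}$ is the radical of the projective module $\Hom(\cF_\bullet,\cF_j).$
Applying $\Ind$ to \eqref{eq:mutation}, we obtain the triangle
\[
 \Ind K_{i-1,j}\longrightarrow V\otimes\cF_{i-1}\longrightarrow\Ind K_{ij},\qquad V=\Hom(\cF_{i-1},\Ind K_{ij}),
\]
whose second map is the evaluation.
By Theorem \ref{thm:vanishing}, the functor $\Hom(\cF_a,-)$ takes this triangle to a short exact sequence for $a<i-1.$
For $a=i-1,$ it takes the second map to an isomorphism.
Hence, there are exact sequences
\[
 0\longrightarrow M_{i-1,j}\longrightarrow V\otimes\Hom(\cF_\bullet,\cF_{i-1})\longrightarrow M_{ij}\longrightarrow0 .
\]
Splicing them gives a linear resolution of the simple module $\mS_j^*.$
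\end{proof}

\subsection{Restriction to a point}
The involution $\iota$ acts trivially on the line $x_0=0$ in $\PP^2$ and has finitely many fixed points on $X.$
So, for a general choice of the invariant section $x_1,$ the scheme $\{x_0=x_1=0\}\subset X$ consists of two reduced points $o$ and $\iota(o).$
Let $W_i$ be the six-dimensional fiber of $\cF_i$ at a point of the gerbe over $o.$
Let $\Lambda_{ij}\subseteq\Hom(W_i,W_j)$ be the image of $B_{ij}.$

\begin{proposition}\label{prop:lambda}
The algebra $\Lambda$ is Koszul and self-dual of index four.
We have $\dim\Lambda_{ij}=\ell(\rho(j)-\rho(i)),$ where
\[
\begin{array}{c|ccccccccc}
 k&<0&0&1&2&3&4&5&6&>6\\ \hline
 \ell(k)&0&1&4&10&18&26&32&35&36
\end{array}.
\]
\end{proposition}
\begin{proof}
Let $\epsilon$ be the automorphism of the bundle $\cF_i$ acting by $1$ on $F_i$ and by $-1$ on $gF_i.$
It is an anti-invariant section of $\cH_{ii}.$
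So $x_0\epsilon$ and $x_1$ are elements of $B_{i,i+2}.$
The elements $x_1$ commute with $B.$
The elements $x_0\epsilon$ form a regular normalizing sequence, because $\varphi\cdot x_0\epsilon=x_0\epsilon\cdot\epsilon\varphi\epsilon.$

Let $X_0$ be the curve $x_0=0.$
Multiplication by $\epsilon$ interchanges invariant and anti-invariant sections.
Hence, by \eqref{eq:acm}, the quotient $B/(x_0\epsilon)$ has components $H^0(X_0,\cH_{ij})^\iota.$
The section $x_1$ is a nonzerodivisor on $X_0$ with zero scheme $\{o,\iota(o)\}.$
So it acts injectively on $B/(x_0\epsilon),$ and the components of $B/(x_0\epsilon,x_1)$ embed in
\[
 \bigl(\cH_{ij}|_o\oplus\cH_{ij}|_{\iota(o)}\bigr)^\iota=\Hom(W_i,W_j).
\]
Thus, $\Lambda=B/(x_0\epsilon,x_1).$
It is Koszul by Proposition \ref{prop:koszul} and Lemma \ref{lem:quotient}.
Moreover, $\ell(k)=h(k)-2h(k-3)+h(k-6),$ which gives the table.

Let $\varepsilon_i:W_{i+4}\to W_i$ be the value of $x_2^{-2}\epsilon$ at $o.$
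For $\theta\in B_{i,i+4},$ the trace $\tr(\epsilon\theta)$ is an anti-invariant element of $H^0(\cO(2H)).$
This space has dimension six, so it consists of the quadratic forms in $x_0,x_1,x_2.$
Hence, $\tr(\epsilon\theta)$ is divisible by $x_0$ and vanishes at $o.$
It follows that $\Lambda_{ij}$ annihilates $\Lambda_{j,i+4}$ under the pairing of Definition \ref{def:selfdual}.
Since $\ell(k)+\ell(6-k)=36$ for every $k\in\ZZ,$ it is the whole annihilator.
\end{proof}

\subsection{The Euler matrix}\label{subsec:final}
We define $\mM_{576}=\D_\Lambda.$

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Theorem \ref{thm:helix} and Proposition \ref{prop:lambda}, the collection
\begin{equation}\label{eq:collection}
 \bigl(\mS_2[2],\ \mS_3[3],\ \mW_{\ge4}[4],\ \mS_4[4],\ \mS_5[5]\bigr)
\end{equation}
is full, strong, and exceptional, and it generates a geometric helix.
Morphisms from a term of the helix to a later term can be computed in the derived category of $\Lambda.$
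Put $e_{ij}=\dim\Ext_\Lambda^{j-i}(\mS_i,\mS_j).$
By Appendix \ref{app},
\begin{equation}\label{eq:poincare}
 \sum_{k\ge0}e_{i,i+k}\,t^k=\frac1{(1-t^2)^5}\cdot
 \begin{cases}
 1+4t+17t^2+22t^3+17t^4+10t^5+t^6,&i\text{ even},\\
 1+10t+17t^2+22t^3+17t^4+4t^5+t^6,&i\text{ odd}.
 \end{cases}
\end{equation}
The two series begin with $1+4t+22t^2+42t^3$ and $1+10t+22t^2.$
This gives the entries of \eqref{eq:matrix} outside the third row and column.

The module $\mW_{\ge4}$ has $6$ generators and $6\cdot4-6=18$ linear relations, which gives the third row.
Applying $\Hom(-,\mW)$ to the linear resolutions of $\mS_3$ and $\mS_2$ gives exact complexes
\[
 0\to W_3\to W_4^{\oplus10}\to\cdots,\qquad 0\to W_2\to W_3^{\oplus4}\to W_4^{\oplus22}\to\cdots.
\]
Truncating them as in Lemma \ref{lem:ext}, we find $\dim\Ext^1(\mS_3,\mW_{\ge4})=6$ and $\dim\Ext^2(\mS_2,\mW_{\ge4})=24-6=18.$
So $A$ is the Euler matrix of \eqref{eq:collection}.

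Let $E=\mS_2[2].$
Then $\dim\Hom(E,T^mE)=e_{2,2+4m}.$
The even part of \eqref{eq:poincare} is
\[
 \frac{1+17t^2+17t^4+t^6}{(1-t^2)^5}=\sum_{k\ge0}\Bigl(\tfrac32(k+1)^4-\tfrac12(k+1)^2\Bigr)t^{2k}.
\]
Taking $k=2m$ gives the formula for $\dim R_m,$ whose leading term is $576\,m^4/4!.$
The vector $y=(1,-3,2,-3,1)^{\mathsf t}$ satisfies $Ay=A^{\mathsf t}y=(1,1,2,1,1)^{\mathsf t}.$
So $y$ is fixed by $T_*=A^{-\mathsf t}A,$ and $r=\chi(-,y)$ is an invariant homomorphism with $r(E)=1.$
By Lemma \ref{lem:degree}, the category $\mM_{576}$ is a minifold of Euler degree $576.$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Suppose that a smooth projective variety of dimension $n$ has a full exceptional collection and one of the two Euler forms.
Its Grothendieck group has rank five, so $n\le4.$
The operator $(-1)^nS_*$ is multiplication by the class of the canonical bundle, so its Jordan blocks have size at most $n+1.$
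Since $S_*$ is determined by the Euler form, we get $n=4.$
By \cite[Theorem 1.1]{GKMS}, the variety is $\PP^4,$ whose Euler degree is $625.$
This is a contradiction.

The $\ZZ$\!--algebra of a geometric helix of period five is Koszul and Gorenstein of global dimension five \cite[Section 4, Theorem 4.2]{BP}.
It has polynomial growth because $T_*$ is unipotent.
Hence, it is Artin--Schelter regular.
\end{proof}

\appendix
\section{Calculations}\label{app}

\subsection*{The pencil of cubics}
Up to a scalar, the discriminant of $a_0\xi^3+3a_1\xi^2\eta+3a_2\xi\eta^2+a_3\eta^3$ is
$(a_0a_3-a_1a_2)^2-4(a_0a_2-a_1^2)(a_1a_3-a_2^2).$
The members of $L$ have $(a_0,a_1,a_2,a_3)=(s,2t,2s,t),$ so their discriminant is
\[
 32s^4-71s^2t^2+32t^4 .
\]
The group $Q_8/\{\pm1\}$ acts on $\PP(L)$ by $s/t\mapsto\pm(s/t)^{\pm1}.$
The points with nontrivial stabilizer are $0,\infty,\pm1,\pm\sqrt{-1},$ and none of them is a zero of the discriminant.
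Hence, the zeros form one free orbit, and they are simple.

\subsection*{The Mukai vectors}
Put $\kappa=b/3+\delta/2,$ so that $\kappa^2=2/9-1.$
Let $v=(r,dH+\lambda,s/6)$ with $r,d,s\in\QQ$ and $\lambda\in E_8(-2)_\QQ.$
The component of $e^\kappa v$ in $H^2$ is
\[
 (d-r/3)e_1+df_1+(r/3)(e_2+f_2)+(\lambda+r\delta/2).
\]
It is integral if and only if $r=3m$ with $m,d\in\ZZ$ and $\lambda\in m\delta/2+E_8(-2).$
In this case $\lambda\cdot\delta/2\in\ZZ.$
The component of $e^\kappa v$ in $H^4$ is
\[
 s/6-d/3+\lambda\cdot\delta/2+m/3-3m/2\equiv(s-2d-m)/6\pmod\ZZ.
\]
This proves \eqref{eq:lattice}.

\subsection*{The Hilbert series}
For $a,c\in\{0,1\},$ let $H_\Lambda(t)_{ac}$ be the sum of $\dim\Lambda_{a,a+k}\,t^k$ over $k\equiv c-a\pmod2.$
Define the matrix $P(t)$ in the same way from the numbers $e_{a,a+k}.$
The table in Proposition \ref{prop:lambda} gives $H_\Lambda(t)=N(t)/(1-t^2),$ where
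\[
 N(t)=\begin{pmatrix}
 1+17t^2+17t^4+t^6&4t+22t^3+10t^5\\
 10t+22t^3+4t^5&1+17t^2+17t^4+t^6
 \end{pmatrix}.
\]
Direct multiplication gives $N(t)N(-t)=(1-t^2)^6I_2.$
The linear resolutions of the simple modules give $\sum_j(-1)^{j-i}e_{ij}\dim\Lambda_{jk}=\delta_{ik}.$
These equations determine the $e_{ij},$ so $e_{i+2,j+2}=e_{ij}$ and $P(t)H_\Lambda(-t)=I_2.$
Hence, $P(t)=N(t)/(1-t^2)^5,$ and the row sums of this matrix are the series \eqref{eq:poincare}.

\end{document}
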